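\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\SAMP}{\textsf{SAMP}}
\newcommand{\EVAL}{\textsf{EVAL}}
\newcommand{\CEVAL}{\textsf{CEVAL}}

\title{Tolerant testing with dual access: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Canonne and Rubinfeld showed that, given both samples and probability queries, tolerant testing of uniformity, identity and closeness has query complexity $\Theta(1/(\eps_2-\eps_1)^2)$. We give a short, self-contained proof. The lower bound comes from computing one probability in two ways, and uses neither a tail bound nor the hardness of distinguishing biased coins. With no additional work, the proof
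\begin{itemize}
\item gives the complexity for every pair of thresholds, namely $\Theta\big(\eps_2(1-\eps_1)/(\eps_2-\eps_1)^2\big)$ on large domains; and
\item covers queries to the cumulative distribution function.
\end{itemize}
The same argument yields their lower bounds for non-tolerant testing, entropy and support size. It also shows that their upper bound for the entropy of monotone distributions cannot hold as stated.
\end{abstract}

\section{Introduction}

\subsection{Background}

A tolerant tester must decide whether a distribution on $[n]=\{1,\dots,n\}$ is within distance $\eps_1$ of a target, or at distance at least $\eps_2$ from it. From samples alone this can require $\Omega(n/\log n)$ observations, even for constant thresholds and a uniform target~\cite{VV}. Canonne and Rubinfeld~\cite{CR} proved that the dependence on $n$ disappears once the tester may also look up probabilities: $\Theta(1/(\eps_2-\eps_1)^2)$ queries are then necessary and sufficient. Their paper has several results. We take this tight bound as its main theorem, and treat the others afterwards.

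\subsection{The model: dual and cumulative dual oracles}

\begin{definition}[Access models~\cite{CR}]
For a distribution $D$ on $[n]$, a \SAMP{} query returns a fresh independent sample from $D$. An \EVAL{} query at $i$ returns $D(i)$, and a \CEVAL{} query at $i$ returns $D(1)+\dots+D(i)$. The \emph{dual} model allows \SAMP{} and \EVAL{} queries. The \emph{cumulative dual} model allows \SAMP{} and \CEVAL{} queries.
\end{definition}

Since $D(i)$ is a difference of two cumulative sums, upper bounds for the first model carry over to the second. Our lower bounds hold even when all three oracles are available.

\subsection{Motivation and discussion}

The tester of~\cite{CR} is just an empirical average, and the difficulty lies in the lower bound. Its proof has four stages. Two random ensembles are built from a random partition and independent coin tosses. A Chernoff bound shows that they usually have the intended distances from uniform. A simulator then builds the distribution on the fly, keeping track of the parts it has committed to. Finally, an estimate from~\cite{AJ} on the distance between binomial distributions shows that the two coins are hard to tell apart.

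The related proofs we know also pass through biased coins. Caferov, Kaya, O'Donnell and Say~\cite{CKOS} let coin tosses decide whether consecutive blocks are flat or concentrated, and obtain the optimal lower bound for entropy, even with cumulative queries. Price, Tian, Xun and Zhu~\cite{PTXZ} combine concentration with a coin reduction for autoregressive models. Earlier, Guha, McGregor and Venkatasubramanian~\cite{GMV} showed that approximating an $\ell_1$ distance $d$ between two distributions within a factor $1+\eps$ takes $\Omega(1/(\eps^2d))$ dual queries. Their instances have exactly prescribed distances, and they return to independent coins by making the domain large.

Prescribing the distance exactly removes the need for concentration, but makes the oracle's answers dependent. Our point is that this dependent problem can be solved directly, in a few lines.

\subsection{Our results and techniques}

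For thresholds $0\le\eps_1<\eps_2\le1$, write
\[
\gamma=\eps_2-\eps_1,\qquad \delta=1-\eps_2,\qquad Q=\frac{\eps_2(1-\eps_1)}{\gamma^2},
\]
so that $1\le Q\le1/\gamma^2$.

\begin{theorem}\label{thm:main}
The following hold in both models, with absolute implied constants.
\begin{enumerate}
\item[(i)] Uniformity, identity and closeness have $(\eps_1,\eps_2)$-tolerant testers making $O(Q)$ queries. In the dual model, the \EVAL{} answers need only be correct within a factor $1+\gamma/8$.
\item[(ii)] If $\delta>0$ and $n\ge20/(\delta^2\gamma)$, every $(\eps_1,\eps_2)$-tolerant tester for uniformity makes $\Omega(\min\{Q,\delta n\})$ queries.
\end{enumerate}
In particular, all three problems have complexity $\Theta(Q)$ once $n\ge20/(\delta\gamma)^2$.
\end{theorem}

When $\eps_1$ is bounded away from $0$ and $1$ we have $Q=\Theta(1/\gamma^2)$, which is the theorem of~\cite{CR}. (Their lower bound is proved for thresholds near $1/2$.) By part~(i), an $\Omega(1/\gamma^2)$ bound fails whenever $\eps_2(1-\eps_1)\to0$. So Theorem~\ref{thm:main} gives that bound for all the thresholds at which it is true.

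For the upper bound we keep the estimator of~\cite{CR}. For the lower bound, we encode a string $x$ as a distribution whose distance from uniform is exactly proportional to the Hamming weight of $x$, so that each query depends on one bit. This encoding follows the support-size instances of~\cite{CR} and the blocks of~\cite{CKOS}. We then run the tester on two strings that differ in a single random bit, and compute from each side \emph{the probability that it accepts without reading that bit}. The resulting identity, Eq.~\eqref{eq:key}, limits how fast the acceptance probability can change with the weight.

The bound for Hamming weights obtained in this way (Lemma~\ref{lem:count}) is known. It follows from the work of Podder, Yao and Ye~\cite{PYY}, whose proof quotes a Gaussian estimate for Bernoulli trials. What we contribute is the direct proof, which needs only a mean, a variance and the Cauchy--Schwarz inequality. It can be seen as a fixed-weight analogue of the argument by which O'Donnell and Servedio~\cite{OS} bound the influence of monotone decision trees.

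Table~\ref{table} lists the consequences. The one upper bound of~\cite{CR} that we do not recover is the exponential speedup for the entropy of monotone distributions, which is refuted in Section~\ref{sec:monotone}.

\begin{table}[ht]\centering\small\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|l|c|c|c|}\hline
Problem & Dual \cite{CR} & Cumulative dual \cite{CR} & Proved here, both models\\\hline\hline
Testing & $\Theta(1/\eps)$ & $\Theta(1/\eps)$ & $\Theta(1/\eps)$\\\hline
Tolerant testing & $\Theta(1/\gamma^2)$ & $O(1/\gamma^2)$ & $\Theta(\eps_2(1-\eps_1)/\gamma^2)$\\\hline
Entropy to $\pm\Delta$ & $O\big(\frac{\log^2(n/\Delta)}{\Delta^2}\big)$, $\Omega(\log n)$ & $O\big(\frac{\log^2(n/\Delta)}{\Delta^2}\big)$ & $\Theta\big(\frac{\log^2n}{\Delta^2}\big)$, as in \cite{CKOS}\\\hline
Support size to $\pm\eps n$ & $\Theta(1/\eps^2)$ & $O(1/\eps^2)$ & $\Theta(1/\eps^2)$\\\hline
\end{tabular}
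\caption{\label{table}Query complexities for large $n$. The first two rows cover uniformity, identity and closeness.}
\end{table}

\subsection{Organization}

Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:main} contains the whole proof of Theorem~\ref{thm:main}. Section~\ref{sec:more} gives the applications to entropy and support size. None of our proofs relies on a cited result.

\section{Preliminaries}\label{sec:prelim}

Logarithms are in base $2$. We write $\U$ for the uniform distribution on $[n]$, $|x|$ for the number of ones in a binary string $x$, and $z_+$ for $\max\{z,0\}$. Distances are measured in total variation:
\[
\dtv(D_1,D_2)=\frac12\sum_i|D_1(i)-D_2(i)|=\sum_i\big(D_1(i)-D_2(i)\big)_+ .
\]

\begin{definition}
An \emph{$(\eps_1,\eps_2)$-tolerant tester for closeness} is a randomized, possibly adaptive algorithm with oracle access to $D_1$ and $D_2$. It must accept when $\dtv(D_1,D_2)\le\eps_1$ and reject when $\dtv(D_1,D_2)\ge\eps_2$, in each case with probability at least $2/3$. \emph{Identity} is the special case where $D_2$ is given explicitly, and \emph{uniformity} is the case $D_2=\U$.
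\end{definition}

Estimation algorithms must also succeed with probability at least $2/3$. Queries are counted in the worst case.

\section{Uniformity and identity of distributions}\label{sec:main}

\subsection{Testing}

Non-tolerant testing needs no separate argument. It is the case $(\eps_1,\eps_2)=(0,\eps)$ of Theorem~\ref{thm:main}, where $Q=1/\eps$. This recovers the upper bounds of~\cite{RS,CRS} and the lower bound of~\cite{CR}.

\begin{corollary}
For $\eps\le1/2$ and $n\ge80/\eps$, testing uniformity, identity or closeness has query complexity $\Theta(1/\eps)$ in both models.
\end{corollary}

\subsection{Tolerant testing}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
It suffices to treat closeness in the dual model. Let $d=\dtv(D_1,D_2)$. For $s\sim D_1$, the variable
\[
X=\big(1-D_2(s)/D_1(s)\big)_+
\]
costs three queries, lies in $[0,1]$ and has mean $d$. Its variance is therefore at most $d(1-d)$. The tester averages $m=\lceil48Q\rceil$ independent copies of $X$, and accepts if the result is at most $(\eps_1+\eps_2)/2$.

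\paragraph{Analysis.}
Errors of a factor $1+\gamma/8$ in the evaluations move $X$ by at most $1-(1+\gamma/8)^{-2}\le\gamma/4$. So if $d\le\eps_1$, the tester rejects only when the noiseless average exceeds $t=\eps_1+\gamma/4$. By Chebyshev's inequality, this has probability at most
\[
\frac1m\cdot\frac{d}{t-d}\cdot\frac{1-d}{t-d}\le\frac{16\,\eps_1(1-\eps_1)}{m\gamma^2}\le\frac13,
\]
since both fractions involving $d$ are nondecreasing on $[0,\eps_1]$. The case $d\ge\eps_2$ is symmetric: replace $X$ by $1-X$ and $(\eps_1,\eps_2)$ by $(1-\eps_2,1-\eps_1)$, which leaves $Q$ unchanged.
\end{proof}

\subsubsection{Lower bound}\label{sec:lb}

We first show that close Hamming weights are hard to distinguish.

\begin{lemma}\label{lem:count}
Let $0\le a<b\le k$ be integers. Suppose a randomized algorithm adaptively reads at most $q$ bits of $x\in\{0,1\}^k$, and accepts with probability at least $2/3$ when $|x|=a$ and at most $1/3$ when $|x|=b$. Then
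\[
q\ge\min\left\{\frac k2,\ \frac{b(k-a)}{576\,(b-a)^2}\right\}.
\]
\end{lemma}

\begin{proof}
Assume that $\rho=q/k\le1/2$ and, by adding dummy reads, that exactly $q$ distinct bits are always read. Let $A(x)\in\{0,1\}$ indicate acceptance, and let $f(w)$ be the acceptance probability on a uniformly random string of weight $w$.

For $a\le w<b$, choose uniformly a pair $(x,y)$ of weights $w$ and $w+1$ that differ in a single position $i$. Each string is uniform among those of its weight. Given $x$, the position $i$ is a uniformly random zero of $x$; given $y$, it is a uniformly random one of $y$.

Run the algorithm on $x$ and on $y$ with the same internal randomness. Let $\alpha$ be the fraction of the zeros of $x$ read by the first run, and $\beta$ the fraction of the ones of $y$ read by the second. One run accepts without reading position $i$ if and only if the other does. Computing the probability of this event from each side gives
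\begin{equation}\label{eq:key}
\E\big[A(x)(1-\alpha)\big]=\E\big[A(y)(1-\beta)\big].
\end{equation}

At every step of a run, the unread bits are uniformly arranged given what that run has seen. So the answers are $q$ draws without replacement. Such draws are negatively correlated, so the number of zeros drawn has variance at most its mean, and likewise for ones. Hence
\[
\E\alpha=\E\beta=\rho,\qquad \operatorname{Var}\alpha\le\frac{\rho}{k-w},\qquad \operatorname{Var}\beta\le\frac{\rho}{w+1}.
\]
Rearranging~\eqref{eq:key} and applying Cauchy--Schwarz,
\[
(1-\rho)\big(f(w)-f(w+1)\big)=\E\big[A(x)(\alpha-\rho)\big]-\E\big[A(y)(\beta-\rho)\big]\le\sqrt{\frac{\rho}{k-w}}+\sqrt{\frac{\rho}{w+1}}.
\]
Now sum over $a\le w<b$. We have $\sum_{j=a+1}^b j^{-1/2}\le2(\sqrt b-\sqrt a)\le2(b-a)/\sqrt b$, and the same holds with $(k-b,k-a)$ in place of $(a,b)$. Therefore
\[
\frac16\le(1-\rho)\big(f(a)-f(b)\big)\le2(b-a)\sqrt{\frac qk}\left(\frac1{\sqrt{k-a}}+\frac1{\sqrt b}\right)\le4(b-a)\sqrt{\frac{q}{b(k-a)}}.\qedhere
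\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
We turn a tolerant tester into an algorithm of the above kind.

\paragraph{Construction.}
Given integers $k,L$ with $kL\le n$, split the first $kL$ points of $[n]$ into $k$ consecutive blocks of length $L$. For $x\in\{0,1\}^k$, obtain $D_x$ from $\U$ by moving all the mass of block $j$ to its first point whenever $x_j=1$. Then
\[
\dtv(D_x,\U)=u\,|x|,\qquad\text{where } u=(L-1)/n.
\]

\paragraph{Reduction.}
The mass of each block is independent of $x$. So an \EVAL{} or \CEVAL{} query in block $j$ is answered by reading $x_j$. A \SAMP{} query is answered by choosing a block according to its mass, reading its bit, and sampling inside it. The leftover points act as one more block, which needs no bit. Thus a $q$-query tester can be run on $D_x$ by reading at most $q$ bits of $x$.

\paragraph{Parameters.}
Take $L=\lceil4/\delta\rceil\le5/\delta$ and $k=\lfloor n/L\rfloor=\Omega(\delta n)$. The assumption on $n$ gives $u\le L/n\le\delta\gamma/4$, and so $ku\ge1-1/L-L/n\ge1-\delta/2\ge\eps_2$. The weights $a=\lfloor\eps_1/u\rfloor$ and $b=\lceil\eps_2/u\rceil$ therefore satisfy $0\le a<b\le k$, and the tester distinguishes them. Moreover,
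\[
bu\ge\eps_2,\qquad (k-a)u\ge1-\frac\delta2-\eps_1\ge\frac{1-\eps_1}2,\qquad (b-a)u\le\gamma+2u\le2\gamma .
\]
Hence $b(k-a)/(b-a)^2\ge Q/8$, and Lemma~\ref{lem:count} gives $q=\Omega(\min\{Q,\delta n\})$.
\end{proof}

\section{Entropy and support size}\label{sec:more}

Call a family $(D_x)_{x\in\{0,1\}^k}$ \emph{local} if there are $k$ disjoint intervals, each of mass independent of $x$, such that $D_x$ depends only on $x_j$ on the $j$-th interval and does not depend on $x$ outside the intervals. The reduction above used nothing else, so it applies to every local family.

\begin{corollary}\label{cor:est}
Suppose a quantity $F$ satisfies $F(D_x)=F(D_{0^k})-R|x|/k$ on a local family, where $R>4\Delta>0$. Then estimating $F$ to $\pm\Delta$ on this family takes $\Omega(\min\{k,R^2/\Delta^2\})$ queries in both models.
\end{corollary}

\begin{proof}
Put $t=\Delta k/R<k/4$, $a=\lfloor k/2\rfloor$ and $b=a+\lfloor2t\rfloor+1\le k$. The values of $F$ at weights $a$ and $b$ differ by more than $2\Delta$, so an estimator distinguishes these weights. Apply Lemma~\ref{lem:count}, noting that $b(k-a)\ge k^2/4$ and $b-a\le3\max\{t,1\}$.
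\end{proof}

\subsection{Additive estimation of entropy}

Let $H(D)=\E_{s\sim D}[\log(1/D(s))]$. The estimator below goes back to Batu, Dasgupta, Kumar and Rubinfeld~\cite{BDKR}, and the $\Omega(\log^2n/\Delta^2)$ bound is due to~\cite{CKOS}.

\begin{theorem}\label{thm:entropy}
Let $n$ be large and $0<\Delta\le\frac1{10}\log n$. In both models, estimating the entropy to $\pm\Delta$ can be done with $O(\log^2n/\Delta^2)$ queries, and requires $\Omega(\min\{\sqrt n,\log^2n/\Delta^2\})$ queries.
\end{theorem}

\begin{proof}
For $s\sim D$, the variable $Y=\log(1/D(s))\ge0$ satisfies $\Pr[Y>\log n+z]\le2^{-z}$ for $z\ge0$. So $\E Y^2=O(\log^2n)$, and the upper bound follows by averaging and Chebyshev's inequality.

For the lower bound, use the construction of Section~\ref{sec:lb} with $k=L=\lfloor\sqrt n\rfloor$. Then $H(D_x)=\log n-R|x|/k$ with $R=(k^2/n)\log k=(\frac12-o(1))\log n$, and Corollary~\ref{cor:est} applies.
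\end{proof}

\subsection{Additive estimation of entropy for monotone distributions}\label{sec:monotone}

A distribution is \emph{monotone} if $D(1)\ge\dots\ge D(n)$. Section~4.2 of~\cite{CR} proves an $\Omega(\log n)$ lower bound, in the dual model, for distributions $O(1/\log n)$-close to monotone. It also asserts that, for constant $\Delta$, $\tilde O((\log\log n)^2)$ cumulative dual queries suffice for monotone distributions and for those $O(1/\log n)$-close to monotone. The next theorem recovers the lower bound and contradicts the upper bound.

\begin{theorem}
Fix $\Delta>0$. In both models, estimating the entropy to $\pm\Delta$ requires
\begin{enumerate}
\item[(a)] $\Omega(\log n)$ queries for distributions that are $O(1/\log n)$-close to uniform, and hence to monotone;
\item[(b)] $\Omega(\log^{2/3}n)$ queries for monotone distributions.
\end{enumerate}
\end{theorem}

\begin{proof}
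(a) In the family used for Theorem~\ref{thm:entropy}, an estimator distinguishes weight $a=0$ from weight $b=\lfloor2\Delta k/R\rfloor+1=\Theta(k/\log n)$. The distributions involved are within $b/k=O(1/\log n)$ of uniform. Lemma~\ref{lem:count} gives a lower bound of $\Omega(k/b)=\Omega(\log n)$.

(b) Let $n$ be large, and set $r=\lfloor(\log(n/2))^{1/3}\rfloor$, $M=2^r$ and $k=r^2$. Starting from the first point, take consecutive intervals of lengths $M,M^2,\dots,M^k$; they fit because $2M^k\le n$. Give each interval mass $1/k$. If $x_j=0$, spread this mass evenly over interval $j$. If $x_j=1$, spread half of it evenly over the interval, and half evenly over its first $2M^{j-1}$ points.

This family is local. On interval $j$ the probabilities are nonincreasing and lie between $1/(2kM^j)$ and $1/(2kM^{j-1})$, so every $D_x$ is monotone. Changing $x_j$ from $0$ to $1$ multiplies the probabilities of the first $2M^{j-1}$ points of the interval by $\frac12+\frac M4$, and halves the others. The entropy therefore drops by $R/k$, where
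\[
R=\Big(\frac12+\frac1M\Big)\log\Big(\frac12+\frac M4\Big)-\Big(\frac12-\frac1M\Big)\ge\frac{r-3}2
\]
does not depend on $j$. Corollary~\ref{cor:est} gives a lower bound of $\Omega(r^2)=\Omega(\log^{2/3}n)$.
\end{proof}

The gap in the argument of~\cite{CR} is its truncation step. That step discards every interval $I$ whose average probability $D(I)/|I|$ is below a cutoff $\tilde\Theta(\Delta^2/\log^2n)$. However, such an interval contributes $D(I)\log(|I|/D(I))$ to the flattened entropy, and these contributions need not have a small sum. For $D=\U$ and large $n$, every interval is discarded.

\subsection{Additive estimation of support size}

We close with the support-size bound, stated in~\cite{CR} for the dual model. The estimator is theirs.

\begin{theorem}
Let $\eps\le1/10$ and $n\ge1/\eps^2$, and suppose all nonzero probabilities of $D$ are at least $1/n$. In both models, estimating the support size to $\pm\eps n$ has query complexity $\Theta(1/\eps^2)$.
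\end{theorem}

\begin{proof}
For $s\sim D$, the variable $1/D(s)$ lies in $[0,n]$ and its mean is the support size. By Chebyshev's inequality, averaging $O(1/\eps^2)$ copies suffices.

For the lower bound, use the construction of Section~\ref{sec:lb} with $L=2$ and $k=\lfloor n/2\rfloor$. Each $D_x$ satisfies the promise and has support size $n-|x|$. Apply Corollary~\ref{cor:est} with $R=k$ and $\Delta=\eps n$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AJ} J.~A. Adell and P.~Jodr\'a. Exact Kolmogorov and total variation distances between some familiar discrete distributions. \emph{Journal of Inequalities and Applications}, 2006.

\bibitem{BDKR} T.~Batu, S.~Dasgupta, R.~Kumar and R.~Rubinfeld. The complexity of approximating the entropy. \emph{SIAM Journal on Computing} 35(1), 2005.

\bibitem{CKOS} C.~Caferov, B.~Kaya, R.~O'Donnell and A.~C.~C. Say. Optimal bounds for estimating entropy with PMF queries. In \emph{MFCS}, 2015.

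\bibitem{CRS} C.~Canonne, D.~Ron and R.~A. Servedio. Testing probability distributions using conditional samples. arXiv:1211.2664, 2012.

\bibitem{CR} C.~Canonne and R.~Rubinfeld. Testing probability distributions underlying aggregated data. In \emph{ICALP}, 2014. Our references are to the version arXiv:1402.3835v1.

\bibitem{GMV} S.~Guha, A.~McGregor and S.~Venkatasubramanian. Streaming and sublinear approximation of entropy and information distances. In \emph{SODA}, 2006. arXiv:cs/0508122.

\bibitem{OS} R.~O'Donnell and R.~A. Servedio. Learning monotone decision trees in polynomial time. \emph{SIAM Journal on Computing} 37(3), 2007.

\bibitem{PYY} S.~Podder, P.~Yao and Z.~Ye. On the fine-grained query complexity of symmetric functions. arXiv:2309.11279, 2023.

\bibitem{PTXZ} E.~Price, K.~Tian, Z.~Xun and Y.~Zhu. Total variation distance estimation in autoregressive models. arXiv:2607.19510, 2026.

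\bibitem{RS} R.~Rubinfeld and R.~A. Servedio. Testing monotone high-dimensional distributions. \emph{Random Structures \& Algorithms} 34(1), 2009.

\bibitem{VV} G.~Valiant and P.~Valiant. The power of linear estimators. In \emph{FOCS}, 2011.

\end{thebibliography}

\end{document}
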